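# Measuring the Schatten distance between quantum states with an optimal number of copies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a protocol that measures the Schatten distance $\|\rho-\sigma\|_\alpha$ between two unknown mixed states from copies of these states. For every fixed $\alpha>1$ we prove that it is optimal up to a constant factor. With no restriction on the dimension, accuracy $\varepsilon$ takes $\Theta(\varepsilon^{-2})$ copies if $\alpha$ is an even integer, and $\Theta\big(\varepsilon^{-2\alpha/(\alpha-1)}/\ln^{\min\{4,\,2\alpha/(\alpha-1)\}}(1/\varepsilon)\big)$ copies otherwise. The best earlier bounds for general $\alpha$ were $\Omega(\varepsilon^{-2})$ and $O(\varepsilon^{-2\alpha-2-2/(\alpha-1)})$. We also find the optimal error for every bound on the rank. The protocol measures one observable built from cyclic shifts, and needs neither tomography nor a decomposition into pure states.

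## I. Introduction

Distances between quantum states are used to compare devices, certify state preparation and describe quantum evolution. Several of the common ones belong to the Schatten family

$$\|\rho-\sigma\|_\alpha=\big(\mathrm{Tr}\,|\rho-\sigma|^\alpha\big)^{1/\alpha}.\tag{1}$$

The order $\alpha=1$ gives twice the trace distance, and $\alpha=2$ gives the Hilbert–Schmidt distance. For pure states, (1) is a multiple of the Fubini–Study distance $\sqrt{1-|\langle\psi_1|\psi_2\rangle|^2}$.

Kuzmak [1] measured the Hilbert–Schmidt distance on a quantum computer by reducing it to overlaps between the pure components of the two states. That method needs the weights of the components, the circuits that prepare them, and the inverse circuits. When only copies are available, traces of products of states can be measured with cyclic shifts [2]. For $\alpha=2$, the variance bound of Bădescu, O'Donnell and Wright [3] shows that $O(\varepsilon^{-2})$ copies give accuracy $\varepsilon$.

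Liu and Wang [4] showed that for every $\alpha>1$ the number of copies can be bounded independently of the dimension. The best bounds we know of for general $\alpha$ are $O(\varepsilon^{-2\alpha-2-2/(\alpha-1)})$ [4, 5] and $\Omega(\varepsilon^{-2})$ [4]. For even $\alpha$, the shift test applied to the $\alpha$-th power gives $O(\varepsilon^{-2\alpha})$. For $\alpha=1$ the cost must grow with the rank. Chen, Gao and Wang [6] recently determined it, matching a lower bound of Wang [7].

In this paper we determine the cost for all $\alpha>1$. For $2\le r\le\infty$, let $e_\alpha(N,r)$ be the smallest error with which a measurement on $\rho^{\otimes N}\otimes\sigma^{\otimes N}$ can estimate (1) with probability at least $2/3$. The guarantee must hold for all states of rank at most $r$, in every finite dimension. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that depend only on $\alpha$.

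**Theorem.** *Fix $\alpha>1$, and let $N$ exceed a constant that depends only on $\alpha$. If $\alpha$ is an even integer, then $e_\alpha(N,r)\asymp N^{-1/2}$. Otherwise $e_\alpha(N,r)\asymp E$, where*

$$E=\frac{r_*^{1/\alpha}}{\ln r_*\,\max\{N^{1/2},\,N^{1/4}r_*^{1/2}\}},\qquad 
r_*=\begin{cases}\min\{r,\sqrt N\,\ln^2N\},&\alpha<2,\\ \min\{r,\sqrt N\},&\alpha>2.\end{cases}\tag{2}$$

*In both cases, the optimal error for the power $\mathrm{Tr}|\rho-\sigma|^\alpha$ is $\asymp N^{-1/2}+e_\alpha(N,r)^\alpha$.*

Setting $r=\infty$ gives the following numbers of copies, necessary and sufficient up to constant factors.

| Order | Distance (1) | Its $\alpha$-th power |
|---|---|---|
| $1<\alpha<2$ | $\varepsilon^{-2\alpha/(\alpha-1)}/\ln^4(1/\varepsilon)$ | $\varepsilon^{-2/(\alpha-1)}/\ln^4(1/\varepsilon)$ |
| $\alpha>2$, not even | $\big(\varepsilon\ln(1/\varepsilon)\big)^{-2\alpha/(\alpha-1)}$ | $\varepsilon^{-2}$ |
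| $\alpha$ even | $\varepsilon^{-2}$ | $\varepsilon^{-2}$ |

For example, at $\alpha=3$ the earlier range from $\varepsilon^{-2}$ to $\varepsilon^{-9}$ closes to $\varepsilon^{-3}/\ln^3(1/\varepsilon)$.

Several ideas we use are known. The special role of even orders, and the pairing of polynomial approximation with moment matching, come from classical statistics [8, 9]. Our observables are quantum U-statistics [10]. Labelled copies, divided-difference kernels and cycle counting appear in the trace-distance estimator of [6], which is the closest work. That estimator also uses tomography and polynomial filters, and its cost depends on the dimension or rank. Our main new step replaces both devices by an auxiliary matrix whose bias and variance can be bounded without reference to the dimension. The lower bound follows the Haar-random moment-matching method of [7] (see also [11]), with distributions adapted to the norm (1). We prove all these steps below.

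Section II describes a protocol for measuring entire functions of two states. In Sec. III we apply it to even orders (Subsec. III A) and to all other orders (Subsecs. III B–III D). Section IV proves the lower bounds, and Sec. V concludes. The quantity (2) changes by a bounded factor when $N$ is multiplied by a constant. It therefore suffices to prove the upper bounds with $2N$ copies and the lower bounds with $N/4$ copies.

## II. Protocol for measuring a function of two mixed states

Let the states act on $\mathbb C^d$. By tossing a coin and recording the result in a flag qubit, we prepare

$$\omega=\tfrac12|0\rangle\langle0|\otimes\rho+\tfrac12|1\rangle\langle1|\otimes\sigma .$$

We write $Z$ for the Pauli operator $\sigma^z$ on the flag and $\mathrm{Tr}_f$ for the trace over the flag. For an operator $X$ on $\mathbb C^2\otimes\mathbb C^d$, its two diagonal blocks are denoted $X_+$ and $X_-$. Throughout,

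$$\Delta=\omega_+-\omega_-=\frac{\rho-\sigma}{2},\qquad D=\|\Delta\|_\alpha,\qquad \delta=N^{-1/2}.$$

Note that $\|\Delta\|_\infty\le D\le\|\Delta\|_1\le1$.

### A. The observable and its variance

Let $F(X)$ be an entire function of exponential type that is real on Hermitian $X$. Its Taylor expansions at $0$ and at $\omega$ can be written as

$$F(X)=\sum_{k\ge0}\mathrm{Tr}\,[B_kX^{\otimes k}],\qquad F(\omega+X)=\sum_{j\ge0}\mathrm{Tr}\,[F_jX^{\otimes j}].$$

We require $B_k$ and $F_j$ to commute with permutations of the copies. This makes them unique, and hence Hermitian.

The protocol draws a Poisson number $n$ with mean $N$, prepares $\omega^{\otimes n}$, and measures

$$\hat F=\sum_{k=0}^{n}N^{-k}\sum_{i_1,\dots,i_k\ \text{distinct}}(B_k)_{i_1\dots i_k}.\tag{3}$$

The subscripts indicate the copies on which $B_k$ acts. Stopping when $n>2N$ adds at most $1/N$ to the failure probability. The outcome satisfies

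$$\mathbb E\hat F=F(\omega),\qquad \mathrm{Var}\,\hat F=\sum_{j\ge1}\frac{j!}{N^j}\|F_j\|_\omega^2,\qquad \|G\|_\omega^2:=\mathrm{Tr}\,[\omega^{\otimes j}G^\dagger G].\tag{4}$$

To prove (4), recall that $\mathbb E\,n(n-1)\cdots(n-k+1)=N^k$. This gives the mean.

For the second moment, consider a $k$-tuple and an $l$-tuple that share exactly $j$ copies. The expected number of such pairs is $\binom kj\binom lj j!\,N^{k+l-j}$. Each pair contributes $N^{-k-l}\,\mathrm{Tr}[\omega^{\otimes j}B_k^{(j)}B_l^{(j)}]$, where $B_k^{(j)}$ is $B_k$ with $k-j$ of its factors averaged in $\omega$. Since $F_j=\sum_k\binom kjB_k^{(j)}$, summation gives $\sum_{j\ge0}j!N^{-j}\|F_j\|_\omega^2$. The term $j=0$ is the squared mean.

All these sums converge absolutely, because Cauchy's estimate and polarization give $\|B_k\|_\infty\le C^{k+1}/k!$. This constant $C$ may depend on $F$ and $d$, and is used only for convergence.

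By (4), the standard deviation is a seminorm in $F$. Thus standard deviations are subadditive even for observables that do not commute.

### B. Spectral functions

For an entire function $g$ and square matrices $A,A'$ of equal size, the residue theorem and integration by parts give

$$\mathrm{Tr}\,g(A)-\mathrm{Tr}\,g(A')=-\frac1{2\pi i}\oint g'(\lambda)\ln\frac{\det(\lambda-A)}{\det(\lambda-A')}\,d\lambda .\tag{5}$$

The contour is a large circle, and the branch of the logarithm vanishes at infinity.

We will use functions $F(X)=\mathrm{Tr}\,g(A(X))+\text{const}$, where $A(X)$ is affine in $X$ and, for some operator $T_\lambda$,

$$\frac{\det(\lambda-A(\omega+X))}{\det(\lambda-A(\omega))}=\det\big(I-\mathrm{Tr}_f(T_\lambda X)\big).\tag{6}$$

Let $C_j$ be the sum of the $(j-1)!$ permutation operators given by $j$-cycles. These act on the $j$ systems and leave the flags in place. For every matrix $Y$ we have $\mathrm{Tr}\,Y^j=\mathrm{Tr}[C_jY^{\otimes j}]/(j-1)!$. Expanding $-\ln\det(I-Y)=\sum_j\mathrm{Tr}\,Y^j/j$ in (5), we obtain

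$$F_j=\frac1{2\pi i\,j!}\oint g'(\lambda)\,C_j\,T_\lambda^{\otimes j}\,d\lambda,\qquad j\ge1.\tag{7}$$

To bound this integral, put $W=\mathrm{Tr}_f(T\omega T^\dagger)\ge0$ for any operator $T$. Then

$$\|C_jT^{\otimes j}\|_\omega^2=\mathrm{Tr}\,[C_j^2W^{\otimes j}]\le(j-1)!\,\big(\mathrm{Tr}\,W+j\|W\|_\infty\big)^j.\tag{8}$$

Indeed, each permutation occurs in $C_j^2$ at most $(j-1)!$ times. A permutation with $z$ cycles contributes a number between $0$ and $(\mathrm{Tr}\,W)^z\|W\|_\infty^{j-z}$. Summed over all permutations, these upper bounds give $\prod_{i=0}^{j-1}(\mathrm{Tr}\,W+i\|W\|_\infty)$.

## III. Determining the Schatten distance

### A. Even order

Let $\psi$ be entire of exponential type and real on the real axis, with $\psi(0)=0$. Suppose that

$$|\psi^{(j)}(y)|\lesssim(1+|y|)^{\alpha-1}\quad\text{uniformly in } j\ge1 \text{ and real } y.\tag{9}$$

Put $f(x)=\delta^\alpha\psi(x/\delta)$ and $F^{\rm low}(X)=\mathrm{Tr}\,f(X_+-X_-)$. Equation (6) holds with $T_\lambda=Z\otimes(\lambda-\Delta)^{-1}$.

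In a product eigenbasis of $\Delta$, the operator $\frac1{2\pi i}\oint f'(\lambda)\,[(\lambda-\Delta)^{-1}]^{\otimes j}d\lambda$ is diagonal. Its entries are divided differences of $f'$ at $j$ eigenvalues of $\Delta$, so they are at most $\sup_{|x|\le D}|f^{(j)}(x)|/(j-1)!$ in modulus. Since $\|C_j\|_\infty=(j-1)!$, Eqs. (7) and (9) give

$$\|F_j^{\rm low}\|_\infty\lesssim\delta^{1-j}(\delta+D)^{\alpha-1}/j!\,.$$

Substituting into (4),

$$\big(\mathrm{Var}\,\hat F^{\rm low}\big)^{1/2}\lesssim\delta(\delta+D)^{\alpha-1}.\tag{10}$$

We also need to pass from an estimate $v$ of $D^\alpha$ to an estimate of $D$. Put $v_+=\max\{v,0\}$. For any $\epsilon\gtrsim\delta$,

$$|v-D^\alpha|\lesssim\delta(\delta+D)^{\alpha-1}+\epsilon^\alpha\quad\Longrightarrow\quad|v_+^{1/\alpha}-D|\lesssim\epsilon .\tag{11}$$

For $D\le\epsilon$ this follows from $|v_+^{1/\alpha}-D|\le|v-D^\alpha|^{1/\alpha}$. For $D>\epsilon$ it follows from $|v_+^{1/\alpha}-D|\le|v-D^\alpha|/D^{\alpha-1}$.

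For even $\alpha$, take $\psi(y)=y^\alpha$, so that $F^{\rm low}(\omega)=D^\alpha$. By Chebyshev's inequality, (10) and (11), the output $2\hat F_+^{1/\alpha}$ with $F=F^{\rm low}$ estimates (1) with error $\lesssim\delta$. By (10), the power is also estimated with error $\lesssim\delta$. For $\alpha=2$ the observable is $N^{-2}\sum_{i\ne j}Z_iZ_j\,\mathrm{SWAP}_{ij}$, a Poisson version of the one in [3].

### B. Decomposition of a non-even power into scales

In the rest of this section $\alpha$ is not an even integer. Let $P$ be the Taylor polynomial of the cosine of degree $2\lfloor\alpha/2\rfloor$. The remainder $\cos t-P(t)$ has constant sign. By scaling, there is therefore a constant $c\neq0$ such that

$$|y|^\alpha=c\int_0^\infty[\cos ty-P(ty)]\,\frac{dt}{t^{\alpha+1}} .$$

Fix a smooth nondecreasing function $\chi$ equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,\infty)$. Define

$$\varphi(y)=c\int_0^\infty[\chi(t)-\chi(t/2)]\cos ty\,\frac{dt}{t^{\alpha+1}},\qquad
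\psi(y)=|y|^\alpha-c\int_0^\infty\chi(t)(\cos ty-1)\,\frac{dt}{t^{\alpha+1}} .$$

The differences $\chi(t/2^k)-\chi(t/2^{k+1})$, $k\geq0$, sum to $\chi(t)$. Hence

$$|x|^\alpha=\delta^\alpha\psi(x/\delta)+\sum_{k\ge0}\eta_k^\alpha\,[\varphi(x/\eta_k)-\varphi(0)],\qquad\eta_k=2^{-k}\delta .\tag{12}$$

The function $\varphi$ is even and entire. Its defining integrand is smooth and supported in $[1/4,1]$, so integration by parts gives

$$|\varphi'(z)|\lesssim e^{|\mathrm{Im}\,z|}(1+|z|)^{-4},\qquad|\varphi(y)-\varphi(0)|\lesssim\min\{1,|y|\}\quad(y\in\mathbb R).\tag{13}$$

The function $\psi$ meets the conditions of Subsec. III A. To see this, rewrite it as

$$\psi(y)=c\int_0^{1/2}[1-\chi(t)][\cos ty-P(ty)]\frac{dt}{t^{\alpha+1}}+c\int_0^\infty\chi(t)[1-P(ty)]\frac{dt}{t^{\alpha+1}} .$$

This is entire of exponential type and vanishes at zero. For $j<\alpha$, the bound (9) follows by differentiating the definition of $\psi$. For $j\ge\alpha$ the polynomial terms disappear, and

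$$\psi^{(j)}(y)=c\int_0^{1/2}[1-\chi(t)]\,t^{j-\alpha-1}\cos(ty+j\pi/2)\,dt .$$

This is uniformly bounded for $j>\alpha$. If $j=\alpha$, then $\alpha\geq3$ is odd, and it is at most $|cy|$.

### C. Measuring one scale

It remains to measure $\mathrm{Tr}[\varphi(\Delta/\eta)-\varphi(0)]$ for $\eta$ below the noise level $\delta$. We do this indirectly. For $s,K>0$, define

$$A(X)=\begin{pmatrix}0&X_+&X_-\\ I&sI&0\\ I&0&-sI\end{pmatrix},\qquad
\Phi_{s,K}(X)=\mathrm{Tr}\,\varphi(KA(X))-\mathrm{Tr}\,\varphi(KA(0)).$$

Taking a Schur complement gives

$$\det(\lambda-A(X))=(\lambda^2-s^2)^d\det\big(\lambda-b_\lambda(X)\big),\qquad b_\lambda(X)=\frac{X_+}{\lambda-s}+\frac{X_-}{\lambda+s}.\tag{14}$$

The function $\Phi_{s,K}$ is entire of exponential type. It is real on Hermitian $X$, because the polynomial (14) then has real coefficients. For $|\lambda|\ll s$ we have $b_\lambda(\omega)\approx-\Delta/s$, which suggests that the small eigenvalues of $A(\omega)$ follow those of $-\Delta/s$. We will prove that, for all states and all $s,K>0$,

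$$\big|\Phi_{s,K}(\omega)-\mathrm{Tr}\,[\varphi(K\Delta/s)-\varphi(0)]\big|\lesssim s^{-2},\tag{15}$$

$$\mathrm{Var}\,\hat\Phi_{s,K}\lesssim\exp\!\big(8K\min\{\sqrt\delta,\delta/s\}+8K^2\delta^2\big).\tag{16}$$

In both proofs $g(\lambda)=\varphi(K\lambda)$.

*Proof of (15).* For $0\le u\le1$, put

$$G_u=\lambda+(1-u)\Delta/s-u\,b_\lambda(\omega).$$

By (5), (14) and the evenness of $\varphi$, the difference in (15) equals

$$-\frac1{2\pi i}\oint g'(\lambda)\ln\frac{\det G_1}{\det G_0}\,d\lambda=-\frac1{2\pi i}\oint g'(\lambda)\int_0^1\mathrm{Tr}\,[G_u^{-1}(G_1-G_0)]\,du\,d\lambda .\tag{17}$$

The imaginary part of $G_u$ is

$$\mathrm{Im}\,\lambda\cdot\Big(I+\frac{u\,\omega_+}{|\lambda-s|^2}+\frac{u\,\omega_-}{|\lambda+s|^2}\Big).$$

Since $\omega_\pm\ge0$, it follows that $\|G_u^{-1}\|_\infty\le1/|\mathrm{Im}\,\lambda|$. The integrand is thus analytic off the real axis. Using the decay in (13), we move the contour to the two lines $\mathrm{Im}\,\lambda=\pm1/K$.

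On these lines, $s\le|\lambda|+|\lambda\pm s|\le(1+K|\lambda|)\,|\lambda\pm s|$. Moreover,

$$G_1-G_0=\frac\lambda s\Big(\frac{\omega_-}{\lambda+s}-\frac{\omega_+}{\lambda-s}\Big).$$

Since $\mathrm{Tr}\,\omega=1$, we get $\|G_1-G_0\|_1\le|\lambda|(1+K|\lambda|)/s^2$. With $z=K\lambda$, the modulus of (17) is therefore at most

$$\frac1{2\pi s^2}\int_{|\mathrm{Im}\,z|=1}|\varphi'(z)|\,|z|(1+|z|)\,|dz|\lesssim s^{-2}.\qquad\square$$

*Proof of (16).* By (14), Eq. (6) holds with

$$T_\lambda=(\lambda-sZ)^{-1}\otimes R_\lambda,\qquad R_\lambda=(\lambda-b_\lambda(\omega))^{-1}.$$

Introduce the $d\times2d$ matrix $\Psi=(\sqrt{\omega_+},\sqrt{\omega_-})$, which has $\|\Psi\|_2=1$, and the Hermitian matrix

$$H=\begin{pmatrix}0&\Psi\\ \Psi^\dagger&sZ\end{pmatrix}.$$

The upper blocks of $(\lambda-H)^{-1}$ are $R_\lambda$ and $Q_\lambda=R_\lambda\Psi(\lambda-sZ)^{-1}$. Call its lower right block $R'_\lambda$. All these blocks have operator norm at most $1/Y$, where $Y=|\mathrm{Im}\,\lambda|$. The matrix $W$ of Eq. (8) is $Q_\lambda Q_\lambda^\dagger$.

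The formula for $Q_\lambda$ gives $\|Q_\lambda\|_2\le Y^{-2}$. Also, $H$ commutes with its resolvent, and the upper right block of this identity reads

$$s\,Q_\lambda Z=\Psi R'_\lambda-R_\lambda\Psi .$$

Hence $\|Q_\lambda\|_2\le2/(sY)$ as well. Altogether,

$$\|W\|_\infty\le Y^{-2},\qquad\mathrm{Tr}\,W\le\min\{Y^{-4},\,4(sY)^{-2}\}.$$

All poles of $T_\lambda$ are real. For each $j$ we may therefore move the contour in (7) to the lines $\mathrm{Im}\,\lambda=\pm Y_j$, where

$$Y_j=4\min\{\sqrt\delta,\delta/s\}+2\delta\sqrt j .$$

On these lines $\mathrm{Tr}\,W\le N/4$ and $j\|W\|_\infty\le N/4$. By (13), $\int|g'(\lambda)||d\lambda|\lesssim e^{KY_j}$. Equations (4), (7) and (8) then give

$$\mathrm{Var}\,\hat\Phi_{s,K}\lesssim\sum_{j\ge1}2^{-j}e^{2KY_j}.$$

Finally, $4K\delta\sqrt j\le j/2+8K^2\delta^2$ and $\sum_j2^{-j}e^{j/2}<\infty$. This proves (16). $\square$

### D. Non-even order

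Put

$$\ell=1+\tfrac1{16}\ln r_*,\qquad\Lambda=\ell\,\min\big\{\ell,\max\{1,\sqrt{r\delta}\}\big\}.$$

For each $k\ge0$ with $2^k\le\Lambda$, choose

$$s_k=\begin{cases}\ell^{-1/2},&2^k\le\ell,\\ 2^{-k}\ell\sqrt\delta,&\ell<2^k\le\Lambda,\end{cases}\qquad K_k=\frac{s_k}{\eta_k}.$$

We measure the observable (3) of the function

$$F=F^{\rm low}+\sum_{2^k\le\Lambda}\eta_k^\alpha\,\Phi_{s_k,K_k}\tag{18}$$

and output $2\hat F_+^{1/\alpha}$.

This observable does not depend on the dimension. Indeed, $F(0)=0$, and at the expansion point $0$ each $T_\lambda$ acts as a scalar on the system. By (7), $B_k$ is then $C_k$ times a function of the flags.

We first record a bound on $E$. If $r_*\delta>1$, then $r_*\delta\le\ln^2N\lesssim\ell^2$. Hence in all cases

$$E^\alpha\asymp\frac{r_*\,\delta^\alpha}{\ell^\alpha\max\{1,r_*\delta\}^{\alpha/2}}\gtrsim\frac{r_*\delta^\alpha}{\ell^{2\alpha}}\gtrsim\delta^\alpha\sqrt{r_*}.\tag{19}$$

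In particular, $E\gtrsim\delta$.

*Variance.* If $2^k\le\ell$, then $K_k\delta/s_k=2^k\le\ell$ and $K_k^2\delta^2=4^k/\ell\le\ell$. If $2^k>\ell$, then $K_k\sqrt\delta=\ell$ and $K_k^2\delta^2=\ell^2\delta\le\ell$ for large $N$.

By (16), each $\hat\Phi_{s_k,K_k}$ has standard deviation $\lesssim e^{8\ell}\lesssim\sqrt{r_*}$. Since $\sum_k\eta_k^\alpha\lesssim\delta^\alpha$, Eqs. (10) and (19) give

$$(\mathrm{Var}\,\hat F)^{1/2}\lesssim\delta(\delta+D)^{\alpha-1}+E^\alpha .\tag{20}$$

*Bias.* We compare (18) with the trace of (12) at $x=\Delta$. The retained scales are controlled by (15). For an omitted scale we use (13), together with $\mathrm{rank}\,\Delta\le2r$ and $\|\Delta\|_1\le1$:

$$|\mathrm{Tr}[\varphi(\Delta/\eta_k)-\varphi(0)]|\lesssim\min\{r,1/\eta_k\}.$$

Summing over the three ranges of $k$, and using $\alpha>1$ for the last range,

$$|F(\omega)-D^\alpha|\lesssim\delta^\alpha\ell+\frac{\delta^{\alpha-1}}{\ell^2}\sum_{\ell<2^k\le\Lambda}2^{k(2-\alpha)}+\Big(\frac\delta\Lambda\Big)^\alpha\min\Big\{r,\frac\Lambda\delta\Big\}.\tag{21}$$

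The first term is $\lesssim E^\alpha$ by (19).

If $r\le\sqrt N$, then $r_*=r$ and $\Lambda=\ell$. The sum is empty, and the last term is at most $r(\delta/\ell)^\alpha\asymp E^\alpha$.

If $r>\sqrt N$, then $\ell\asymp\ln N$, and the definition of $\Lambda$ gives $\min\{r,\Lambda/\delta\}\le\Lambda^2/(\ell^2\delta)$. The last term is thus at most $\delta^{\alpha-1}\ell^{-2}\Lambda^{2-\alpha}$. There are two cases.

- For $\alpha>2$, the geometric sum is dominated by its lower end, and $\Lambda\geq\ell$. The last two terms are $\lesssim\delta^{\alpha-1}\ell^{-\alpha}\asymp E^\alpha$.
- For $\alpha<2$, the sum is dominated by its upper end, and $\Lambda\asymp\ell\sqrt{r_*\delta}$. The last two terms are $\lesssim\delta^{\alpha-1}\ell^{-\alpha}(r_*\delta)^{1-\alpha/2}\asymp E^\alpha$.

The bias is therefore $\lesssim E^\alpha$. By (20) and Chebyshev's inequality, with probability at least $9/10$,

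$$|\hat F-D^\alpha|\lesssim\delta(\delta+D)^{\alpha-1}+E^\alpha .$$

Equation (11) gives error $\lesssim E$ for the distance. Since $D\le1$, the error for the power is $\lesssim\delta+E^\alpha$. This proves the upper bounds of the theorem.

## IV. Lower bound on the number of copies

First take $\sigma=I/2$ and $\rho=\mathrm{diag}(3/4+h,\,1/4-h)$, with $h=0$ or $h=\delta/10$. The two distances differ by $\asymp\delta$, and so do their $\alpha$-th powers. By Pinsker's inequality, the two $N$-copy states have trace distance below $1/3$. Both errors are therefore $\gtrsim\delta$.

This settles even $\alpha$. It also settles bounded $r_*$, for which $E\asymp\delta$. From now on $\alpha$ is not even and $r_*$ exceeds a large constant.

### A. Two distributions with equal moments

For every integer $m\ge1$ we construct symmetric random variables $u_0,u_1$ with $|u_b|\le m$ and equal moments up to order $2m$, such that

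$$\mathbb E|u_b|^{2\alpha}\lesssim1,\qquad|v_0-v_1|\gtrsim1,\qquad v_b:=(\mathbb E|u_b|^\alpha)^{1/\alpha}.\tag{22}$$

Let $p=\lceil\alpha\rceil+1$, and take the nodes

$$S=\{l/(2p):1\le l\le p\}\cup\{i^2:1\le i\le m\}.$$

Let $\nu$ be the signed measure with mass $1$ at zero and mass $-w_y$ at each $y\in S$, where

$$w_y=\prod_{y'\in S\setminus\{y\}}\frac{y'}{y'-y}.$$

These are the Lagrange weights for extrapolation to zero. Thus $\nu$ annihilates all polynomials of degree less than $m+p$.

At $y=i^2$, the other square nodes contribute to $|w_y|$ the factor

$$\frac{2(m!)^2}{(m-i)!\,(m+i)!}\le2,$$

and each of the $p$ small nodes contributes at most $i^{-2}$. So $|w_{i^2}|\le2i^{-2p}$. At a small node, $|w_y|\le p^p\prod_{i\ge1}(1-1/(2i^2))^{-1}\lesssim1$. Consequently

$$\int(1+y^\alpha)\,d|\nu|\lesssim1 .\tag{23}$$

Put $\gamma=\alpha/2$, which is not an integer, and $k=\lfloor\gamma\rfloor$. We use the two identities

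$$y^\gamma=\frac{|\sin\pi\gamma|}\pi\int_0^\infty\frac{t^{\gamma-k-1}y^{k+1}}{t+y}\,dt,\qquad\int\frac{d\nu(y)}{t+y}=\frac1t\prod_{y\in S}\frac y{t+y}.$$

The first is a beta integral, and the second is the interpolation remainder of $1/(t+y)$ at $y=0$. The fraction $y^{k+1}/(t+y)$ differs from $(-t)^{k+1}/(t+y)$ by a polynomial in $y$ of degree $k$, which $\nu$ annihilates. Therefore

$$\Big|\int y^\gamma d\nu\Big|=\frac{|\sin\pi\gamma|}\pi\int_0^\infty t^{\gamma-1}\prod_{y\in S}\frac y{t+y}\,dt\ \ge\ \frac{|\sin\pi\gamma|}\pi\,\Gamma(\gamma)\Big(\sum_{y\in S}\frac1y\Big)^{-\gamma}\gtrsim1.\tag{24}$$

Here we used $y/(t+y)\ge e^{-t/y}$ and $\sum_{y\in S}1/y\le2p^2+2$.

The positive and negative parts of $\nu$ have the same mass. It is at least $1$, and it is bounded by (23). Normalize these parts, let $y_0$ and $y_1$ have the resulting laws, and set $u_b=\pm\sqrt{y_b}$ with an independent fair sign. The odd moments vanish and the even moments agree up to order $2m$. Equations (23) and (24) give (22).

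### B. Two ensembles with different distances

Choose

$$d=\lfloor r_*\rfloor,\qquad q=\lfloor d/2\rfloor,\qquad m=\lceil2\log_2d\rceil,\qquad\theta=\frac\kappa m\min\{d\delta,\sqrt{d\delta}\},$$

where $\kappa\le1/10$ is a small constant. Then $\theta\le\kappa$. This is clear if $d\delta\le1$, and otherwise $m\ge\ln N\ge\sqrt{d\delta}$.

In ensemble $b\in\{0,1\}$, draw $q$ independent copies $u^{(i)}$ of $u_b$, and set

$$x_i=\frac{(1+\theta u^{(i)})^2-1}d,\qquad\tau=\frac Id+\mathrm{diag}(x_1,\dots,x_q,0,\dots,0)\ge0 .$$

The states are $\rho=U\tau U^\dagger/\mathrm{Tr}\,\tau$, with $U$ Haar random, and $\sigma=I/d$. Both have rank at most $r$. The moments of $x_i$ agree in the two ensembles up to order $m$, and

$$|x_i|\le\frac{2\theta m+\theta^2m^2}{d}\le(2\kappa+\kappa^2)\delta\le\frac\delta4 .\tag{25}$$

Below, $o(1)$ refers to $d\to\infty$, which forces $N\to\infty$. Since $|u^{(i)}|\le m=O(\ln d)$, Chebyshev's inequality applies to the empirical averages of $u$, $u^2$, $|u|^\alpha$ and $|u|^{2\alpha}$. With probability $1-o(1)$, all four are within $o(1)$ of their means. On this event, (22) and the triangle inequality give

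$$\mathrm{Tr}\,\tau=1+\theta\,[O(\kappa)+o(1)],\qquad\|x\|_\alpha=\frac{2\theta q^{1/\alpha}}d\,[v_b+O(\kappa)+o(1)].$$

We have $U^\dagger(\rho-\sigma)U=[\mathrm{diag}(x)-(\mathrm{Tr}\,\tau-1)I/d]/\mathrm{Tr}\,\tau$. Hence

$$\|\rho-\sigma\|_\alpha=\frac{2\theta q^{1/\alpha}}d\,[v_b+O(\kappa)+o(1)].\tag{26}$$

Fix $\kappa$ small enough in terms of $\alpha$. By (22), the ranges (26) for $b=0$ and $b=1$ are then separated by $\gtrsim\theta d^{1/\alpha-1}\asymp E$. Their $\alpha$-th powers are separated by $\gtrsim E^\alpha$, because $(w+h)^\alpha-w^\alpha\ge h^\alpha$ for $w,h\ge0$.

### C. Indistinguishability of the ensembles

For a positive matrix $\tau$, define the state

$$\mathcal P(\tau)=e^{-N\mathrm{Tr}\,\tau}\bigoplus_{n\ge0}\frac{N^n}{n!}\tau^{\otimes n}.$$

It consists of a Poisson number of copies of $\tau/\mathrm{Tr}\,\tau$, with mean $N\,\mathrm{Tr}\,\tau$. Let $\mathcal P_b$ be the average of $\mathcal P(U\tau U^\dagger)$ over ensemble $b$. We show that

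$$\|\mathcal P_0-\mathcal P_1\|_1\le1/d .\tag{27}$$

Change the laws of $x_1,\dots,x_q$ one at a time. In the step for $x_i$, condition on the other variables and write $\tau=\tau'\oplus\tau''$. Here $\tau'$ holds the other $q-1$ perturbed entries, and $\tau''$ has dimension $d'=d-q+1\ge d/2$.

The state $\mathcal P(\tau'\oplus\tau'')$ is obtained from $\mathcal P(\tau')\otimes\mathcal P(\tau'')$ by a channel that shuffles the copies at random. Averaging over $U$ is also a channel, and it absorbs any rotation of the second block. It is therefore enough to compare the two averages of

$$\mathcal P\Big(\frac{I_{d'}}d+x|\xi\rangle\langle\xi|\Big)=\Omega\,L_{x,\xi},\qquad\Omega=\mathcal P\Big(\frac{I_{d'}}d\Big),\qquad L_{x,\xi}=e^{-Nx}\bigoplus_n\big(I+d\,x|\xi\rangle\langle\xi|\big)^{\otimes n}.$$

Here $\xi$ is a uniformly random unit vector in $\mathbb C^{d'}$, and $\Omega$ is a multiple of the identity in each summand. Summing the exponential series gives

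$$\mathrm{Tr}\,[\Omega L_{x,\xi}L_{x',\xi'}]=\exp\big(Nd\,xx'|\langle\xi|\xi'\rangle|^2\big).$$

For independent random vectors, $\mathbb E|\langle\xi|\xi'\rangle|^{2k}=k!/[d'(d'+1)\cdots(d'+k-1)]$.

Let $\bar L_b$ be the average of $L_{x,\xi}$, and let $\mu_{b,k}$ be the $k$-th moment of $x$, both under law $b$. By the Cauchy–Schwarz inequality,

$$\|\Omega(\bar L_0-\bar L_1)\|_1^2\le\mathrm{Tr}\,[\Omega(\bar L_0-\bar L_1)^2]=\sum_{k\ge0}\frac{(Nd)^k(\mu_{0,k}-\mu_{1,k})^2}{d'(d'+1)\cdots(d'+k-1)} .$$

The terms with $k\le m$ vanish. By (25) and $d'\geq d/2$, each later term is at most $4\cdot8^{-k}$. The sum is thus at most $4^{-m}\le d^{-4}$. Each of the $q$ steps contributes at most $d^{-2}$ in trace norm, which proves (27).

Now suppose that a protocol with $N/4$ copies has error smaller than a third of the gap between the ranges (26). With probability $1-o(1)$, the state $\mathcal P_b$ supplies at least $N/4$ copies of $\rho$, and $\sigma$ is known. The protocol then identifies $b$ with probability at least $2/3-o(1)$. By (27), no measurement can do better than $1/2+1/(4d)$, a contradiction for large $d$.

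Hence the error is $\gtrsim E$ for the distance. The same argument gives $\gtrsim E^\alpha$ for its power. This completes the proof of the theorem.

## V. Conclusions

We have determined, up to constant factors, how accurately the Schatten distance of any fixed order $\alpha>1$ can be measured from copies of two unknown states. Even orders, which include the Hilbert–Schmidt distance considered in [1], have error of order $N^{-1/2}$ at every rank. For all other orders the optimal error is (2). It grows with the rank and saturates at a rank of order $\sqrt N$ for $\alpha>2$, and of order $\sqrt N\ln^2N$ for $\alpha<2$.

The hard instances have dimension at most $r$. Setting $r=d$ therefore also gives the optimal error for arbitrary states of a $d$-level system. In these instances $\sigma$ is known, so knowing one of the two states does not improve the worst-case order of the error.

These results count copies and allow joint measurements. We have not optimized the number of gates needed to measure (18), and the lower bounds do not apply to protocols that can run the preparation circuits backwards.
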